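\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\MBR}{\mathcal{M}_{BR}}
\newcommand{\octagon}{%
  \foreach \x/\y in {1/-2,-1/2,2/-1,-2/1}
    {\fill[red] (\x,\y) circle (0.13);}
  \foreach \x/\y in {1/2,-1/-2,2/1,-2/-1}
    {\fill[blue] (\x-0.12,\y-0.12) rectangle (\x+0.12,\y+0.12);}}

\begin{document}

\title{Winding numbers and the transformation distance\\ of bichromatic matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $n$ blue and $n$ red points in general position in the plane.
A \emph{$BR$-matching} pairs the blue points with the red points by disjoint segments, and two $BR$-matchings are \emph{compatible} if they do not cross each other.
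Aichholzer, Barba, Hackl, Pilz, and Vogtenhuber proved that $n$ compatible steps lead from any $BR$-matching to any ham-sandwich matching, so that the transformation graph of $BR$-matchings has diameter at most $2n$.

We give a short proof that $n$ steps lead from any $BR$-matching to \emph{any other}.
This contains their theorem and halves the bound on the diameter.
The proof uses no ham-sandwich cuts.
The winding numbers of the alternating cycles of two matchings range over an interval of length at most $n$, and each step shortens this interval.
\end{abstract}

\section{Introduction}

Let $P$ be a set of $2n$ points in the plane in \emph{general position}, meaning that no three of them are collinear.
Two segments \emph{cross} if they meet in a single point that is interior to both.
By general position, two distinct segments spanned by $P$ either cross, or share just an endpoint, or are disjoint.
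A set of such segments is \emph{plane} if no two of them cross.
Two plane perfect matchings on $P$ are \emph{compatible} if their union is plane; they may have edges in common.
A \emph{transformation of length $k$} is a sequence $M_0,\ldots,M_k$ of plane perfect matchings in which consecutive members are compatible.

Without colors, short transformations always exist.
Aichholzer et al.~\cite{compatible} joined any two plane perfect matchings by a transformation of length $O(\log n)$, and Razen~\cite{razen} showed that length $\Omega(\log n/\log\log n)$ can be necessary.

From now on $P=B\cup R$ consists of $n\geq 1$ blue and $n$ red points.
A \emph{$BR$-matching} is a plane perfect matching on $P$ all of whose edges join $R$ to $B$.
One example is a \emph{ham-sandwich matching}, obtained by bisecting both color classes with a line and recursing on the two halves.
It may be the only one; the point sets with a unique $BR$-matching were characterized by Asinowski, Miltzow, and Rote~\cite{unique}.
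Two $BR$-matchings are \emph{$t$-compatible} if they are joined by a transformation of length at most $t$ that consists of $BR$-matchings.
The \emph{transformation graph} $\MBR$ has the $BR$-matchings as its nodes and the compatible pairs as its edges.

Aloupis, Barba, Langerman, and Souvaine~\cite{abls} proved that $\MBR$ is connected, and gave point sets, for even $n$, on which its diameter is at least $n/2$.
Aichholzer, Barba, Hackl, Pilz, and Vogtenhuber~\cite[Theorem~2.2]{abhpv} then showed that every $BR$-matching is $n$-compatible with every ham-sandwich matching.
The resulting bound of $2n$ on the diameter is the best one we are aware of.
Both proofs remove the edges that cross a ham-sandwich cut and then recurse, and much of their work goes into controlling what happens along the cut.
In~\cite{abhpv} this takes a gluing operation, a color invariant that has to be repaired during the construction, a count of the faces that meet the cut, a special choice of matching in those faces, and a parity argument.

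We show that any two $BR$-matchings are $n$-compatible, by a proof that needs neither the cut nor any of these devices.
We measure progress directly against the target matching, by a winding number, and in each step lower this number wherever it is largest.
The idea is modeled on Thurston's height functions for tilings~\cite{thurston}, where flips are performed at extrema of the height; see~\cite{overview} for a survey.
To realize a step by straight segments we keep one ingredient of the earlier proofs, and reprove it in the form we need.
Giving different colors to the two sides of an edge is due to~\cite{abls}.
Extending the edges, coloring each extension like the side that it hits, and matching the color changes within each convex cell is due to~\cite{abhpv}, building on the uncolored extensions in~\cite{compatible}.

\section{The main result}

We direct every edge from its red to its blue endpoint.
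Let $M$ and $N$ be $BR$-matchings.
Traversing the edges of $M$ forward and those of $N$ backward produces a collection of closed polygonal curves, in which a common edge of $M$ and $N$ is traversed once in each direction.
The \emph{height} $h_{M,N}(x)$ of a point $x$ on none of these curves is the sum of their winding numbers around $x$; see Figure~\ref{fig:step}(a).
Statements about heights always ignore the points of finitely many segments.
We use two basic properties of winding numbers.
\begin{itemize}
\item[(H1)] The height $h_{M,N}$ is $0$ outside the convex hull of $P$ and changes only across edges.
It is greater by one on the left of an edge of $M\setminus N$ than on its right, and greater by one on the right of an edge of $N\setminus M$ than on its left.
It does not change across a common edge.
\item[(H2)] Opposite traversals of a segment cancel.
In particular, $h_{M,N}=h_{M,M'}+h_{M',N}$ for every $BR$-matching $M'$.
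\end{itemize}
The \emph{spread} of $M$ and $N$ is $s(M,N)=\max h_{M,N}-\min h_{M,N}$.

\begin{observation}\label{obs:spread}
We have $s(M,N)\leq n$. If $s(M,N)\leq 1$, then $M$ and $N$ are compatible.
\end{observation}
\begin{proof}
Take a generic line through a point of maximum height and a point of minimum height.
Along it the height starts and ends at $0$, so its total variation is at least $2s(M,N)$.
The line meets each of the at most $2n$ edges at most once, and hence $2s(M,N)\leq 2n$.

Suppose that $e\in M$ crosses $f\in N$.
As $M$ and $N$ are plane, neither edge is common, and no third edge passes through the crossing.
By (H1), for some $t$ the two sectors at the crossing that lie to the left of $e$ have heights $t+1$ and $t$, and the two to the right have heights $t$ and $t-1$.
Thus $s(M,N)\geq 2$.
\end{proof}

The only other fact we need is the following lemma, which is proved in Section~\ref{sec:proof}.

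\begin{lemma}\label{lem:step}
If $M$ and $N$ are $BR$-matchings with $s(M,N)\geq 2$, then some $BR$-matching $M'$ is compatible with $M$ and satisfies $s(M',N)\leq s(M,N)-1$.
\end{lemma}

\begin{theorem}\label{thm:main}
Let $P$ consist of $n$ blue and $n$ red points in general position.
Any two $BR$-matchings $M$ and $N$ of $P$ are $n$-compatible.
In particular, this holds when $N$ is a ham-sandwich matching.
\end{theorem}
\begin{proof}
By Observation~\ref{obs:spread} the spread is initially at most $n$.
After at most $n-1$ applications of Lemma~\ref{lem:step} it is at most $1$.
The current matching is then compatible with $N$, again by Observation~\ref{obs:spread}.
\end{proof}

\begin{corollary}
The graph $\MBR$ is connected and has diameter at most $n$.
\end{corollary}

By the examples of~\cite{abls}, this bound is within a factor of two of the optimum for even $n$.

\begin{figure}[tb]
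\centering
\begin{tikzpicture}[scale=0.75,>=stealth]
\begin{scope}
  \foreach \a/\b/\c/\d in {1/-2/1/2,-1/2/-1/-2,2/-1/2/1,-2/1/-2/-1}
    {\draw[thick,->,shorten >=3pt] (\a,\b) -- (\c,\d);}
  \foreach \a/\b/\c/\d in {-1/2/1/2,1/-2/-1/-2,-2/1/2/1,2/-1/-2/-1}
    {\draw[thick,dashed,->,shorten >=3pt] (\a,\b) -- (\c,\d);}
  \octagon
  \node at (0,0) {$2$};
  \foreach \x/\y in {0/1.5,0/-1.5,1.5/0,-1.5/0} {\node at (\x,\y) {$1$};}
  \node at (1.8,1.8) {$0$};
  \node at (0,-2.8) {(a)};
\end{scope}
\begin{scope}[xshift=6.3cm]
  \fill[black!35] (-1,-1) rectangle (1,1);
  \draw (-1,-2) rectangle (1,2);
  \draw (-2,-1) rectangle (2,1);
  \draw[line width=2pt] (-0.92,2) -- (-0.92,1.08) -- (0.92,1.08) -- (0.92,2);
  \draw[line width=2pt] (0.92,-2) -- (0.92,-1.08) -- (-0.92,-1.08) -- (-0.92,-2);
  \draw[line width=2pt] (1.92,-1) -- (1.92,1);
  \draw[line width=2pt] (-1.92,1) -- (-1.92,-1);
  \octagon
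  \node at (0,0) {$U$};
  \node at (1.8,1.8) {$L$};
  \node at (0,-2.8) {(b)};
\end{scope}
\begin{scope}[xshift=12.6cm]
  \fill[black!15] (-1,-2) rectangle (1,2);
  \foreach \a/\b/\c/\d in {-1/2/1/2,1/-2/-1/-2,2/-1/2/1,-2/1/-2/-1}
    {\draw[thick,->,shorten >=3pt] (\a,\b) -- (\c,\d);}
  \octagon
  \node at (0,0) {$A$};
  \node at (0,-2.8) {(c)};
\end{scope}
\end{tikzpicture}
\caption{\small One step. Disks are red and squares are blue.
(a)~The matchings $M$ (solid) and $N$ (dashed) and their heights.
(b)~The free region consists of four rectangles, which in this example need no further cutting. Black half-edges are bold.
(c)~The new matching $M'$, and the region $A$ on which the height drops by one.}
\label{fig:step}
\end{figure}

\section{Proof of Lemma~\ref{lem:step}}\label{sec:proof}

Write $h=h_{M,N}$, $\alpha=\min h$, and $\beta=\max h$, so that $\beta-\alpha\geq 2$.
Exchanging red and blue negates $h$, so we may assume $\beta\geq 1$.
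Let $U$ be the closure of $\{h=\beta\}$, which is then bounded, and let $L$ be the closure of $\{h=\alpha\}$.
We will choose $M'$ so that $h_{M,M'}$ is the indicator function of a region that contains $U$ and avoids the interior of $L$.
For this purpose we treat $U$, $L$, and the edges of $M$ as obstacles, cut the remaining space into convex cells, and match inside the cells.

\subsection{The free region}

Fix a rectangle $\Gamma$ with $P$ in its interior.
The \emph{free region} $F$ is the interior of $\Gamma$ with $U$, $L$, and the edges of $M$ removed.
A common edge of $M$ and $N$ meets no other edge, so $h$ is constant around it.
We call such an edge, and its two endpoints, \emph{buried} if this constant is $\alpha$ or $\beta$.
Buried edges are disjoint from the closure of $F$ and will be left unchanged.

A \emph{half-edge} is a directed segment in the boundary of $F$ that has $F$ immediately to its left.
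A half-edge lying on an edge of $M$ or $N$ is \emph{black} if it has the direction of that edge, and \emph{white} otherwise.
Half-edges on the boundary of $\Gamma$ are white.
See Figure~\ref{fig:step}(b).
From (H1) and $\beta-\alpha\geq2$ we obtain:
\begin{itemize}
\item[(F1)] Each piece of an unburied edge of $M$ has $F$ or $U$ on its left, and $F$ or $L$ on its right.
\item[(F2)] Each piece of an edge of $N\setminus M$ that bounds $U$ has $U$ on its right and $F$ on its left, and so carries a black half-edge.
Each piece that bounds $L$ has $L$ on its left and $F$ on its right, and so carries a white half-edge.
The other pieces have $F$ on both sides and carry no half-edge.
\end{itemize}
A \emph{corner} at a boundary point $z$ of $F$ is one of the sectors in which $F$ meets a small disk around $z$.
It is bounded by an incoming and an outgoing half-edge, and it is a \emph{switch} if their colors differ.

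\begin{lemma}\label{lem:corners}
The corners of $F$ have the following properties.
\begin{itemize}
\item[(i)] A corner at a point outside $P$ has angle at most $\pi$ and is not a switch.
\item[(ii)] There is exactly one switch at each unburied point $p\in P$.
It leads from white to black if $p$ is red, and from black to white if $p$ is blue.
\end{itemize}
\end{lemma}
\begin{proof}
(i) This is clear on the boundary of $\Gamma$ and at points that lie on only one edge.
At a crossing of $e\in M$ with an edge of $N$, every corner lies on one side of $e$, so its angle is at most $\pi$.
The heights there are $t+1,t$ to the left of $e$ and $t,t-1$ to the right.
Hence $U$ can occur only to the left and $L$ only to the right.
By (F2), a corner to the left of $e$ has two black half-edges, and a corner to the right has two white ones.

(ii) If $p$ lies on a common edge, there is a single corner at $p$, of angle $2\pi$.
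Otherwise the two edges at $p$ form two sectors whose heights differ by one, so at most one of them lies in $U\cup L$.
If one does, the other is the only corner at $p$.
If neither does, they merge across the edge of $N$ into a single corner of angle $2\pi$.
If $p$ is red, its edges point away from it, so the incoming half-edge of the corner is white and the outgoing one is black.
If $p$ is blue, the opposite holds.
\end{proof}

\subsection{Convex cells}

We now cut $F$ along segments.
Each cut creates two opposite half-edges, to which we give one and the same color.

\begin{lemma}\label{lem:cells}
Finitely many such cuts divide $F$ into open convex polygons, called \emph{cells}, while preserving properties (i) and (ii).
\end{lemma}
\begin{proof}
Suppose that some corner has angle greater than $\pi$.
By (i) it lies at a point $p\in P$.
If no cut has been made at $p$, this is the only corner at $p$, and it is bounded by the edge of $M$ at $p$.
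Extend that edge beyond $p$, into the corner, until it first hits the current boundary at a point $z$, and cut along the extension.
By general position the extension contains no point of $P$ other than $p$.
So by (i) the corner at $z$ in which it arrives has only one color, and we give this color to the cut.

The two new corners at $z$ satisfy (i).
The two new corners at $p$ have angle at most $\pi$, and exactly one of them is a switch, of the same kind as before.
Thus (i) and (ii) are preserved, and $p$ never needs a second cut.
After at most $2n$ cuts no angle exceeds $\pi$, so every component of what is left of $F$ is convex.
\end{proof}

\subsection{The new matching}

The half-edges of a cell run counterclockwise around it.
Unless they are all black, the black ones form disjoint maximal paths, and by (i) and (ii) each of these paths leads from a red to a blue point of $P$.
The segment between these two points is the \emph{chord} of the path.
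The convex polygon enclosed by the path and its chord, which may degenerate to a segment, is a \emph{cap}.
A cell whose boundary is entirely black also counts as a cap; it has no chord.
Let $M'$ consist of all chords and all buried edges, and let $A$ be the union of $U$ and all caps; see Figure~\ref{fig:step}(c).

\begin{lemma}\label{lem:matching}
$M'$ is a $BR$-matching compatible with $M$, and $h_{M,M'}$ is the indicator function $\mathbf{1}_A$.
\end{lemma}
\begin{proof}
By (ii), each unburied point is an end of exactly one chord, so $M'$ is a perfect matching between $R$ and $B$.
A segment that crosses a chord of a cell $K$ must enter $K$, which the edges of $M$ and the chords of other cells do not.
Two chords of $K$ do not cross either, because they cut off disjoint paths of its boundary.
As buried edges belong to $M$, the union $M\cup M'$ is plane.

The caps and $U$ have disjoint interiors.
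Traverse the boundary of each of them with the region on the left, so that the total winding number is $\mathbf{1}_A$.
We traverse the boundary of $U$, every black half-edge, and every chord from blue to red.
A black cut is thereby traversed once in each direction, and by (F2) so is each piece of an edge of $N\setminus M$ that bounds $U$.
These traversals cancel.
By (F1), each piece of an unburied edge of $M$ is traversed exactly once, and forward, either as part of the boundary of $U$ or as a black half-edge.
What remains is the unburied edges of $M$ forward and the chords backward.
Adding each buried edge in both directions gives the curves that define $h_{M,M'}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
By Lemma~\ref{lem:matching} and (H2), the $BR$-matching $M'$ is compatible with $M$, and
\[
h_{M',N}=h-\mathbf{1}_A .
\]
The region $A$ contains every point of height $\beta$.
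It contains no point of height $\alpha$, because the caps lie in the closure of $F$.
Hence $\alpha\leq h_{M',N}\leq\beta-1$, and $s(M',N)\leq s(M,N)-1$.
\end{proof}

{\small
\begin{thebibliography}{9}

\bibitem{abhpv}
O.~Aichholzer, L.~Barba, T.~Hackl, A.~Pilz, and B.~Vogtenhuber.
\newblock Linear transformation distance for bichromatic matchings.
\newblock arXiv:1312.0884, 2013.

\bibitem{compatible}
O.~Aichholzer, S.~Bereg, A.~Dumitrescu, A.~Garc\'ia, C.~Huemer, F.~Hurtado, M.~Kano, A.~M\'arquez, D.~Rappaport, S.~Smorodinsky, D.~Souvaine, J.~Urrutia, and D.~R. Wood.
\newblock Compatible geometric matchings.
\newblock {\em Computational Geometry}, 42:617--626, 2009.

\bibitem{abls}
G.~Aloupis, L.~Barba, S.~Langerman, and D.~L. Souvaine.
\newblock Bichromatic compatible matchings.
\newblock {\em Computational Geometry}, 48(8):622--633, 2015. arXiv:1207.2375.

\bibitem{unique}
A.~Asinowski, T.~Miltzow, and G.~Rote.
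\newblock Quasi-parallel segments and characterization of unique bichromatic matchings.
\newblock {\em Journal of Computational Geometry}, 6(1):185--219, 2015.

\bibitem{razen}
A.~Razen.
\newblock A lower bound for the transformation of compatible perfect matchings.
\newblock In {\em Proceedings of the 24th European Workshop on Computational Geometry}, pages 115--118, 2008.

\bibitem{overview}
N.~C. Saldanha and C.~Tomei.
\newblock An overview of domino and lozenge tilings.
\newblock arXiv:math/9801111, 1998.

\bibitem{thurston}
W.~P. Thurston.
\newblock Conway's tiling groups.
\newblock {\em American Mathematical Monthly}, 97(8):757--773, 1990.

\end{thebibliography}
}

\end{document}
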